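\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}^n_1}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\ST}[1]{\Phi_{n-1,0,#1}(K)}
\newcommand{\MT}[1]{\Phi^{(E)}_{0,0,#1}(K\cap E)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Surface tensors from linear sections\\ via a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Crofton formula of Kousholt, Kiderlen and Hug,
which connects the line sections of a convex body in $\R^n$ with its
translation invariant surface tensors. The proof evaluates one Gaussian integral
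in two ways, by polar coordinates and by completing the square. It treats all
ranks and all dimensions at once and needs no summation identity. The same
calculation yields the inverse formula, with the measurement function in closed
form.
\end{abstract}

\section{Introduction}

The surface tensors of a convex body are normalized moments of the distribution
of its outer normals. They describe the orientation of the boundary, and in
stereology one wishes to recover them from lower dimensional sections. Kousholt,
Kiderlen and Hug \cite{KKH} showed that, for even rank, it is enough to know
which lines meet the body. Their estimators rest on a Crofton formula for lines
\cite[Theorem 3.1]{KKH} and on its inversion \cite[Theorem 3.4]{KKH}. This paper
gives a simpler proof of both results, in their full generality.

The use of tensors to analyse intersection counts goes back to Kanatani
\cite{Kanatani}, who worked in dimensions two and three with spherical
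harmonics. Hug, Schneider and Schuster \cite{HSS} established Crofton formulae
for all Minkowski tensors and flats of any dimension, with complicated
coefficients. The simple coefficients for lines were found in \cite{KKH}. There,
Cauchy's projection formula reduces the problem to an integral over the sphere.
This integral is computed with spherical coordinates, beta integrals and the
moments of a subsphere. The resulting double sum is then rearranged and
evaluated by a binomial identity, which is proved by induction, and the case
$n=1$ requires a further identity. Hug and Weis \cite[Theorem 3]{HW} later
obtained the formula as the global case of a more general result for tensorial
curvature measures. They calculate with the facets of a polytope and pass to
general convex bodies by approximation. Bernig and Hug \cite{BH} used algebraic
integral geometry to treat the related extrinsic formulae, in which the tensors
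of the sections are taken in $\R^n$.

We keep the first step of \cite{KKH}, the use of Cauchy's formula, and replace
everything after it. The Crofton integrals of all ranks are, up to constants,
the Taylor coefficients of a single Gaussian integral. Completing the square
writes this integral as $e^{\|x\|^2/(4\pi)}$ times a series of surface tensors.
The Crofton formula is the comparison of coefficients in this identity, and the
inverse formula is the same comparison after the exponential has been moved to
the other side. Apart from the standard facts listed in
Section~\ref{sec:prelim}, only calculus is used.

The analytic devices are classical. Gaussian weights are a well-known means of
integrating homogeneous functions over spheres; see Folland \cite{Folland}. The
function in Lemma~\ref{lem:h} is the mean of a folded normal distribution, and
shifting a Gaussian is the usual way to find Hermite coefficients. The numbers
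$(-1)^k\binom{m}{k}/(1-2k)$ in the Crofton formula also occur in the absolute
moments of the bivariate normal distribution, determined by Nabeya
\cite{Nabeya}, and the Taylor coefficients of our exponential factor appear in
the Fourier transform formula of \cite[Theorem 2]{BH}. None of these results is
used below. Our contribution is their common mechanism applied to line sections,
in the form of the generating identity \eqref{eq:gen}.

In Section~\ref{sec:prelim} we fix the notation. In Section~\ref{sec:crofton} we
prove the Crofton formula (Theorem~\ref{thm:crofton}) and then read off its
inverse (Theorem~\ref{thm:inverse}), whose coefficients were given by a
recursion in \cite{KKH}.

\section{Preliminaries}\label{sec:prelim}

Let $n\geq1$. We write $\IP{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product
and the norm of $\R^n$, $\Sn$ for the unit sphere, and $\Haus^k$ for
$k$-dimensional Hausdorff measure. The symbol $du$ stands for $\Haus^{n-1}(du)$
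on $\Sn$. The sphere $S^{p-1}$ has measure $\omega_p=2\pi^{p/2}/\Gamma(p/2)$.
The definition of the Gamma function and its values at half-integers give
\begin{equation}\label{eq:omega}
\int_0^\infty r^{p-1}e^{-\pi r^2}\,dr=\frac{1}{\omega_p},
\qquad
(2k)!\,\omega_{2k+1}=2\,(4\pi)^k\,k!
\end{equation}
for $p\in\N$ and $k\in\N_0$.

A symmetric tensor $T$ of rank $s$ is determined by the homogeneous polynomial
$T[x]:=T(x,\dots,x)$, and the symmetric product of tensors corresponds to the
product of these polynomials. The $s$th power of a vector $u$ and the metric
tensor $Q$ are given by $u^s[x]=\IP{x}{u}^s$ and $Q[x]=\|x\|^2$. For a line $L$
spanned by a unit vector $u$, we put $Q(L):=u^2$.

Let $\K^n$ be the family of compact convex subsets of $\R^n$; interior points
are not required. For $K\in\K^n$, let $S_{n-1}(K,\cdot)$ be the surface area
measure, a finite Borel measure on $\Sn$; see \cite{Schneider}. It is zero for
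$K=\emptyset$, and it is the counting measure on $S^0$ if $n=1$ and
$K\neq\emptyset$. In the normalization of \cite{HSS,KKH}, the translation
invariant \emph{surface tensor} of rank $s\in\N_0$ is
\begin{equation}\label{eq:surface}
\ST{s}=\frac{1}{s!\,\omega_{s+1}}\int_{\Sn}v^s\,S_{n-1}(K,dv).
\end{equation}

Let $\cE$ be the space of affine lines in $\R^n$, and let $L_E$ be the line
through the origin parallel to $E\in\cE$. The relative Minkowski tensor $\MT{s}$
is the tensor \eqref{eq:surface} of $K\cap E$, formed in the one-dimensional
space $E$. Thus, if $\pm u$ are the unit vectors in $L_E$, then
\begin{equation}\label{eq:relative}
\MT{s}=\frac{u^s+(-u)^s}{s!\,\omega_{s+1}}\,V_0(K\cap E),
\end{equation}
where the Euler characteristic $V_0(K\cap E)$ is $1$ if $E$ meets $K$ and $0$
otherwise.

The motion invariant measure $\mu^n_1$ on $\cE$, with its usual normalization
\cite[Section 13.2]{SW}, is given by
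\begin{equation}\label{eq:mu}
\int_{\cE}f(E)\,\mu_1^n(dE)
=\frac{1}{\omega_n}\int_{\Sn}\int_{u^\perp}f(\R u+z)\,\Haus^{n-1}(dz)\,du .
\end{equation}
The only geometric theorem that we need is Cauchy's projection formula
\cite[Section 5.3]{Schneider}. It states that the orthogonal projection
$K|u^\perp$ of $K\in\K^n$ satisfies
\begin{equation}\label{eq:cauchy}
\Haus^{n-1}(K|u^\perp)=\frac12\int_{\Sn}|\IP{u}{v}|\,S_{n-1}(K,dv),
\qquad u\in\Sn .
\end{equation}
For $n=1$ and $K\neq\emptyset$, both sides equal $1$.

\section{The linear Crofton formula and its inverse}\label{sec:crofton}

The following is Theorem 3.1 of \cite{KKH}.

\begin{theorem}\label{thm:crofton}
Let $K\in\K^n$ and $s\in\N_0$. If $s=2m$ is even, then
\begin{equation}\label{eq:crofton}
\int_{\cE}\MT{s}\,\mu_1^n(dE)
=\frac{2\,\omega_{n+s+1}}{\pi\,s!\,\omega_{s+1}^2\,\omega_n}
\sum_{k=0}^{m}c_k^{(m)}\,Q^{m-k}\,\ST{2k},
\end{equation}
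where
\[
c_k^{(m)}=(-1)^k\binom{m}{k}\frac{(2k)!\,\omega_{2k+1}}{1-2k}.
\]
If $s$ is odd, then the integral vanishes.
\end{theorem}

The denominators $1-2k$ arise from integrating the exponential series twice.

\begin{lemma}\label{lem:h}
For $a\in\R$,
\[
h(a):=\int_{\R}|t+a|\,e^{-\pi t^2}\,dt
=\frac1\pi\sum_{k=0}^\infty\frac{(-\pi a^2)^k}{k!\,(1-2k)} .
\]
\end{lemma}

\begin{proof}
As $|t+a|$ is $1$-Lipschitz in $a$, we may differentiate under the integral sign
and get
\[
h'(a)=\int_\R\operatorname{sgn}(t+a)\,e^{-\pi t^2}\,dt
=2\int_0^a e^{-\pi t^2}\,dt .
\]
Hence $h''(a)=2e^{-\pi a^2}$ and $h'(0)=0$, and clearly $h(0)=1/\pi$. The series
has the same second derivative and the same initial values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crofton}]
Denote the Crofton integral of rank $s$ by $I_s$. For odd $s$ it is zero by
\eqref{eq:relative}. The function
\[
b(y):=\frac12\int_{\Sn}|\IP{y}{v}|\,S_{n-1}(K,dv),\qquad y\in\R^n,
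\]
is continuous, even and positively homogeneous of degree one. For $z\in u^\perp$,
the line $\R u+z$ meets $K$ exactly when $z\in K|u^\perp$. So
\eqref{eq:relative}--\eqref{eq:cauchy} give, for every $s\in\N_0$,
\begin{equation}\label{eq:moment}
I_s=\frac{2}{s!\,\omega_{s+1}\,\omega_n}\int_{\Sn}u^s\,b(u)\,du .
\end{equation}
We now compute
\[
F(x):=\int_{\R^n}e^{\IP{x}{y}-\pi\|y\|^2}\,b(y)\,dy,\qquad x\in\R^n,
\]
in two ways.

First, expand $e^{\IP{x}{y}}$ and integrate term by term, which is allowed since
$e^{\|x\|\|y\|-\pi\|y\|^2}b(y)$ is an integrable majorant. Polar coordinates
$y=ru$, together with \eqref{eq:omega} and \eqref{eq:moment}, yield
\[
F(x)=\sum_{s=0}^\infty\frac1{s!}\int_0^\infty r^{n+s}e^{-\pi r^2}\,dr
\int_{\Sn}\IP{x}{u}^s\,b(u)\,du
=\sum_{s=0}^\infty\frac{\omega_n\,\omega_{s+1}}{2\,\omega_{n+s+1}}\,I_s[x].
\]

Second, complete the square, that is, replace $y$ by $y+x/(2\pi)$. Then insert
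the definition of $b$ and use Fubini's theorem. For fixed $v$, the integration
over the component of $y$ in $v^\perp$ contributes the factor $1$, so that
\begin{align*}
F(x)&=e^{\|x\|^2/(4\pi)}\int_{\R^n}b\Big(y+\frac{x}{2\pi}\Big)\,e^{-\pi\|y\|^2}\,dy\\
&=\frac12\,e^{\|x\|^2/(4\pi)}\int_{\Sn}h\Big(\frac{\IP{x}{v}}{2\pi}\Big)\,S_{n-1}(K,dv).
\end{align*}
Insert the series of Lemma~\ref{lem:h}, which converges uniformly in $v$. By
\eqref{eq:omega} and \eqref{eq:surface},
\[
\frac12\int_{\Sn}\frac{\IP{x}{v}^{2k}}{(4\pi)^k\,k!}\,S_{n-1}(K,dv)=\ST{2k}[x].
\]
Equating the two expressions for $\pi F(x)$, we obtain
\begin{equation}\label{eq:gen}
\sum_{s=0}^\infty\frac{\pi\,\omega_n\,\omega_{s+1}}{2\,\omega_{n+s+1}}\,I_s[x]
=e^{\|x\|^2/(4\pi)}\sum_{k=0}^\infty\frac{(-1)^k}{1-2k}\,\ST{2k}[x].
\end{equation}

With $\tau x$ in place of $x$, this is an identity between power series that
converge for all $\tau\in\R$. The coefficients of $\tau^s$ for $s=2m$ give
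\[
\frac{\pi\,\omega_n\,\omega_{s+1}}{2\,\omega_{n+s+1}}\,I_s
=\sum_{k=0}^m\frac{(-1)^k}{1-2k}\,\frac{Q^{m-k}\,\ST{2k}}{(4\pi)^{m-k}\,(m-k)!}.
\]
This is \eqref{eq:crofton}, because by \eqref{eq:omega}
\[
\frac{1}{(4\pi)^{m-k}\,(m-k)!}=\binom{m}{k}\frac{(2k)!\,\omega_{2k+1}}{s!\,\omega_{s+1}}.
\qedhere
\]
\end{proof}

For estimation, one wants a single surface tensor as the value of a Crofton
integral. Identity \eqref{eq:gen} provides this without any linear system to
solve.

\begin{theorem}\label{thm:inverse}
Let $K\in\K^n$ and $m\in\N_0$. Then
\[
\int_{\cE}G_{2m}(L_E)\,V_0(K\cap E)\,\mu_1^n(dE)=\ST{2m},
\]
where, for a line $L$ through the origin,
\begin{equation}\label{eq:G}
G_{2m}(L):=(1-2m)\,\pi\,\omega_n\sum_{j=0}^m
\frac{(-1)^j\,Q^{m-j}\,Q(L)^j}{(4\pi)^{m-j}\,(m-j)!\,(2j)!\,\omega_{n+2j+1}} .
\end{equation}
\end{theorem}

\begin{proof}
Multiply \eqref{eq:gen} by $e^{-\|x\|^2/(4\pi)}$ and compare the terms of degree
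$2m$. This gives
\[
\frac{(-1)^m}{1-2m}\,\ST{2m}
=\sum_{j=0}^m\frac{(-1)^{m-j}\,Q^{m-j}}{(4\pi)^{m-j}\,(m-j)!}\,
\frac{\pi\,\omega_n\,\omega_{2j+1}}{2\,\omega_{n+2j+1}}\,I_{2j}.
\]
It remains to note that, by \eqref{eq:relative},
\[
\frac{\omega_{2j+1}}{2}\,I_{2j}
=\frac1{(2j)!}\int_{\cE}Q(L_E)^j\,V_0(K\cap E)\,\mu_1^n(dE).
\qedhere
\]
\end{proof}

The function \eqref{eq:G} is the measurement function of
\cite[Theorem 3.4]{KKH}. The latter can be written as
\[
\sum_{j=0}^m d_{mj}\,\frac{\pi\,\omega_n\,\omega_{2j+1}}{\omega_{n+2j+1}}\,Q^{m-j}Q(L)^j,
\]
where $(d_{mj})$ is the inverse of the triangular matrix $(c_k^{(m)})_{m,k}$.
Since the matrix with entries $(-1)^k\binom{m}{k}$ is its own inverse, we have
\[
d_{mj}=(-1)^j\binom{m}{j}\frac{1-2m}{(2m)!\,\omega_{2m+1}},
\]
and \eqref{eq:omega} shows that the two expressions agree. Hence \eqref{eq:G}
may be inserted directly into the design based and model based estimators of
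\cite[Sections 4 and 5]{KKH}.

\begin{example}
Using $\omega_{p+2}=2\pi\omega_p/p$, we obtain from \eqref{eq:G}
\begin{align*}
G_2(L)&=\frac{\omega_n}{4\,\omega_{n+1}}\big((n+1)\,Q(L)-Q\big),\\
G_4(L)&=-\frac{\omega_n}{32\pi\,\omega_{n+1}}
\big(3Q^2-6(n+1)\,Q\,Q(L)+(n+1)(n+3)\,Q(L)^2\big).
\end{align*}
In Example 3.5 of the 2014 arXiv version of \cite{KKH}, the last term of $G_4$
carries an extra factor $\pi^4$. This comes from a misprint in the entry
$d_{22}$, which should read $-3/(64\pi^2)$. As a check, let $n=1$. Then the
expression above gives $G_4=Q^2/(32\pi^2)$, which by \eqref{eq:surface} is the
value of $\Phi_{0,0,4}(K)$ for every non-empty $K\in\K^1$.
\end{example}

\end{document}
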